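\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mcG}{\mathcal{G}}

\title[Copoints, configurations, and the $\mathcal{G}$-invariant]
{Copoints, configurations, and the $\mathcal{G}$-invariant of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Kung proved that the $\mathcal{G}$-invariant of a matroid
  is equivalent to its catenary data, and that both are determined by
  the size of the matroid and its abstract lattice of cyclic flats,
  labeled by rank and size.  We give short proofs of both results,
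  starting from the definitions.  Sorting the copoints by their cyclic
  parts expresses all but one coordinate of the catenary data in terms
  of smaller matroids.  The remaining coordinate is forced by the fact
  that an $n$-element set has $n!$ permutations.  The same induction
  applies to Eberhardt's condensed configurations.
\end{abstract}

\maketitle

\section{The $\mathcal{G}$-invariant}\label{sec:intro}

Derksen \cite{Derksen} defined the $\mcG$-invariant as a common
refinement of several matroid invariants, among them the Tutte
polynomial.  Derksen and Fink \cite{DerksenFink} then proved that every
valuative invariant factors through it.  This note concerns two
theorems of Bonin and Kung \cite{BK} that explain what the
$\mcG$-invariant records and how little is needed to compute it.

Throughout, $M$ is a matroid of rank $r$ on an $n$-element set $E$.  We
write a permutation $\pi$ of $E$ as a list.  Its \emph{rank sequence}
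$\underline{r}(\pi)$ is the word in $0$ and $1$ whose $t$-th letter is
the increase in rank when the $t$-th entry of $\pi$ is added to the
earlier ones.  Let $\mcG(n,r)$ be the rational vector space with a basis
symbol $[\underline{r}]$ for each word $\underline{r}$ having $r$ ones
and $n-r$ zeros.  The \emph{$\mcG$-invariant} of $M$ is the element
\[
\mcG(M)=\sum_{\pi}\,[\underline{r}(\pi)]
\]
of $\mcG(n,r)$, with one term for each permutation of $E$.

The \emph{composition} of a chain of sets
$X_0\subset X_1\subset\cdots\subset X_r=E$ is $a=(a_0,a_1,\ldots,a_r)$,
where $a_0=|X_0|$ and $a_i=|X_i-X_{i-1}|>0$ for $i\geq 1$.  Sequences
that arise in this way are \emph{$(n,r)$-compositions}.  The chain is a
\emph{flag} of $M$ if each $X_i$ is a flat of rank $i$.  Let $\nu(M;a)$
count the flags with composition $a$; it is $0$ if $a$ is not an
$(n,r)$-composition.  These numbers form the \emph{catenary data} of
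$M$.

A flat is \emph{cyclic} if it is a union of circuits, possibly empty.
By the \emph{configuration} of $M$ we mean the number $n$ together with
the isomorphism type of the poset of cyclic flats, each element being
labeled by its size and rank.  If $M$ has no coloops, then $n$ is
already the size of the top element, and this is the notion introduced
by Eberhardt \cite{Eb14}.

The first theorem \cite[Theorem 3.3]{BK} says that $\mcG(M)$ and the
catenary data of $M$ determine each other.  The second and harder one
\cite[Theorem 7.3]{BK}, which is our main subject, says that the
configuration determines both.  We prove them as Theorems
\ref{thm:cat} and \ref{thm:config}, allowing loops and coloops.

We know of two earlier routes to the second theorem.  Bonin and Kung
classify flags by chains of cyclic flats and matrices of compositions,
count independent copoints by inclusion/exclusion and a sign-reversing
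involution, and finish with Eberhardt's theorem \cite{Eb14} that the
configuration determines the Tutte polynomial.  The other route combines
the valuativity of $\mcG$ with the expansion of a matroid into nested
matroids due to Hampe \cite[Theorem 3.12]{Hampe}, in the form given by
Ferroni \cite[Theorem 5.2]{Ferroni}.  Eberhardt \cite{Eb26} recently
used this expansion to extend the theorem to condensed configurations.
Our proof is a single induction on $n$.  It needs none of these tools,
only basic facts about flats and minors, as in \cite{Oxley}.

Its ingredients have precedents.  Plesken and B\"achler \cite{PB}
grouped flats by their cyclic parts, and Eberhardt's recursion for the
Tutte polynomial \cite{Eb14} recovers the contribution of the empty flat
from a known total.  The recursion on copoints and the use of
independent copoints come from \cite[Proposition 3.6 and Section 7]{BK}.
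A form of our equation (\ref{eq:total}) appears in \cite[Lemma 6.7]{BK},
where, following Brylawski, it is solved for $n$.  What we add is the
observation that the copoint recursion, applied to matroids that may
have coloops, leaves just one unknown, which that equation supplies.

In Section \ref{sec:cat} we treat the first theorem.  There we keep the
partition of permutations used in \cite{BK}, but avoid computing any
coefficients.  Section \ref{sec:config} contains the new proof of the
second theorem.  In Section \ref{sec:condensed}, on which nothing else
depends, we apply the same argument to condensed configurations.

\section{Catenary data}\label{sec:cat}

Take any chain of sets $X_0\subset\cdots\subset X_r=E$, and let $a$ be
its composition.  For a permutation $\pi$ of $E$ and $1\leq i\leq r$,
let $e_i$ be the first entry of $\pi$ outside $X_{i-1}$.  We say that
$\pi$ \emph{follows} the chain if $e_i\in X_i$ for every $i$.  In that
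case $e_1,\ldots,e_r$ are distinct and occur in this order, and the
\emph{word} of $\pi$ has ones in their positions and zeros elsewhere.

Let $p(a)$ be the number of permutations that follow the chain, and let
$\gamma(a)\in\mcG(n,r)$ be the sum of the symbols of their words.  Two
chains with the same composition differ by a relabeling, so $p(a)$ and
$\gamma(a)$ depend only on $a$.  A permutation that lists $X_0$, then
$X_1-X_0$, and so on, follows the chain and has the word
\begin{equation}\label{eq:word}
  0^{a_0}\,10^{a_1-1}\cdots 10^{a_r-1}.
\end{equation}
In particular, $p(a)>0$.

\begin{thm}[Bonin and Kung]\label{thm:cat}
  The elements $\gamma(a)$, as $a$ ranges over the
  $(n,r)$-compositions, form a basis of $\mcG(n,r)$, and
  \begin{equation}\label{eq:gamma}
    \mcG(M)=\sum_a \nu(M;a)\,\gamma(a).
  \end{equation}
  Hence $\mcG(M)$ and the catenary data of $M$ determine each other.
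\end{thm}

\begin{proof}
  Each permutation $\pi$ follows exactly one flag of $M$, namely the one
  given recursively by $X_0=\cl(\emptyset)$ and
  $X_i=\cl(X_{i-1}\cup e_i)$.  The entries that raise the rank are
  exactly $e_1,\ldots,e_r$, so the word of $\pi$ is
  $\underline{r}(\pi)$.  This gives equation (\ref{eq:gamma}).

  All entries before $e_i$ lie in $X_{i-1}$, so the $i$-th one in any
  word of $\gamma(a)$ has position at most $|X_{i-1}|+1$.  Thus
  (\ref{eq:word}) is the lexicographically least word in $\gamma(a)$.
  Every word with $r$ ones and $n-r$ zeros has the form (\ref{eq:word})
  for exactly one $a$, so the $\gamma(a)$ form a basis.
\end{proof}

Adding the coefficients on each side of equation (\ref{eq:gamma}) gives
the identity that drives the next section.

\begin{cor}
  For every matroid $M$ on $n$ elements,
  \begin{equation}\label{eq:total}
    \sum_a \nu(M;a)\,p(a)=n!.
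  \end{equation}
\end{cor}

The proofs need no formula for $\gamma(a)$ or $p(a)$, but both are easy
to give.  To get a prescribed word, fill the positions from left to
right.  There are $a_i$ choices at the $i$-th one, and $|X_i|-t+1$
choices at a zero in position $t$ that has $i$ ones before it.  The
product of these numbers is the coefficient by which $\gamma(a)$ is
defined in \cite{BK}, so the two bases agree.  Also,
\begin{equation}\label{eq:p}
  p(a)=n!\prod_{i=1}^r\frac{a_i}{a_i+\cdots+a_r},
\end{equation}
since, whatever the order of $E-X_i$, the $i$-th factor is the fraction
of its extensions to $E-X_{i-1}$ that start with an element of $X_i$.

\section{Configurations}\label{sec:config}

The \emph{cyclic part} of a flat $X$ is the union $Z$ of the circuits in
$X$, so $X-Z$ is the set of coloops of $M|X$.  It is a cyclic flat, since
an element of $\cl(Z)-Z$ would lie in a circuit contained in $X$.  It is
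empty exactly when $X$ is independent.  The top cyclic flat $T$ is the
cyclic part of $E$, so the configuration gives the rank
$r=r(T)+n-|T|$.

Suppose that $r>0$, and let $\iota(M)$ be the number of independent
copoints (flats of rank $r-1$).  A flag has the composition
\[
u=(0,\underbrace{1,\ldots,1}_{r-1},n-r+1)
\]
exactly when its copoint is independent.  Every subset of an independent
flat is a flat, so
\begin{equation}\label{eq:iota}
  \nu(M;u)=(r-1)!\,\iota(M).
\end{equation}
For a cyclic flat $Z$ with $r(Z)<r$, let $M_Z$ be $M|Z$ with $r-1-r(Z)$
coloops added.  Since $n-|Z|\geq r-r(Z)$, this matroid has fewer than
$n$ elements.

\begin{lemma}\label{lem:minors}
  Let $Z$ be a cyclic flat of $M$ with $r(Z)<r$.
  \begin{enumerate}
  \item The configurations of $M_Z$ and $M/Z$ can be read off from that
    of $M$, given the element that represents $Z$.
  \item Exactly $\iota(M/Z)$ copoints $H$ of $M$ have cyclic part $Z$,
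    and $M|H\cong M_Z$ for each of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The flats of $M/Z$ are the sets $X-Z$, where $X$ is a flat of $M$
  containing $Z$, and $X-Z$ has rank $r(X)-r(Z)$.  No element of $Z$ is
  a coloop of $M|X$, so $M|X$ and $(M|X)/Z$ have the same coloops.
  Therefore $X-Z$ is cyclic in $M/Z$ if and only if $X$ is cyclic in
  $M$, and $X-Z$ is independent in $M/Z$ if and only if $X$ has cyclic
  part $Z$.

  By the first equivalence, the labeled poset for $M/Z$ is the interval
  above $Z$, with $|Z|$ and $r(Z)$ subtracted from the labels.  The
  labeled poset for $M_Z$ is the interval below $Z$.  The two matroids
  have $n-|Z|$ and $|Z|+r-1-r(Z)$ elements, respectively.  This proves
  (1).  The second equivalence, applied to copoints, gives the count in
  (2), and for such a copoint $H$ the set $H-Z$ consists of $r-1-r(Z)$
  coloops of $M|H$.
\end{proof}

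\begin{thm}[Bonin and Kung]\label{thm:config}
  The configuration of a matroid $M$ determines its catenary data, and
  hence $\mcG(M)$.
\end{thm}

\begin{proof}
  We induct on $n$.  If $r=0$, then there is one flag, with composition
  $(n)$.  Let $r>0$, and let $a$ be an $(n,r)$-composition other than
  $u$.  A flag with composition $a$ consists of a dependent copoint $H$
  and a flag of $M|H$ with composition $(a_0,\ldots,a_{r-1})$, followed
  by $E$.  Sorting these copoints by their cyclic parts and using Lemma
  \ref{lem:minors}(2), we get
  \begin{equation}\label{eq:rec}
    \nu(M;a)=\sum_{Z}\iota(M/Z)\,\nu(M_Z;a_0,\ldots,a_{r-1}),
  \end{equation}
  where $Z$ ranges over the nonempty cyclic flats of rank less than $r$.
  Both $M/Z$ and $M_Z$ have fewer than $n$ elements, and Lemma
  \ref{lem:minors}(1) gives their configurations.  By induction we know
  their catenary data, and so also $\iota(M/Z)$, by equation
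  (\ref{eq:iota}).  Thus the configuration of $M$ determines $\nu(M;a)$
  for all $a\neq u$.  Since $p(u)>0$, equation (\ref{eq:total}) then
  determines $\nu(M;u)$.  Finally, equation (\ref{eq:gamma}) gives
  $\mcG(M)$.
\end{proof}

\begin{ex}
  Let $M$ be the rank-$3$ matroid on $\{1,\ldots,7\}$ whose cyclic flats
  other than $\emptyset$ and $E$ are the point $P=\{1,2\}$ and the lines
  $L=\{1,2,3,4\}$ and $L'=\{4,5,6,7\}$.  Then $\iota(M/P)=3$ and
  $\iota(M/L)=\iota(M/L')=1$.  The flags of $M_P$ have compositions
  $(0,2,1)$ and $(0,1,2)$.  Those of $M_L$ have $(0,2,2)$ once and
  $(0,1,3)$ twice, and those of $M_{L'}$ have $(0,1,3)$ four times.
  Equations (\ref{eq:rec}) and (\ref{eq:p}) give the following table.
  \[
  \begin{array}{c|cccc}
    a & (0,2,1,4) & (0,1,2,4) & (0,2,2,3) & (0,1,3,3)\\ \hline
    \nu(M;a) & 3 & 3 & 1 & 6\\
    p(a)/7! & 2/35 & 1/21 & 4/35 & 1/14
  \end{array}
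  \]
  These flags account for $6/7$ of the permutations.  For $u=(0,1,1,5)$
  we have $p(u)/7!=1/42$, so $\nu(M;u)=6$.  This matches the data listed
  for the matroid $M_2$ in \cite[Section 3]{BK}.
\end{ex}

\section{Condensed configurations}\label{sec:condensed}

Let $M$ have no loops or coloops.  Following Eberhardt \cite{Eb14},
partition its cyclic flats into blocks so that the members of a block
$B$ share a size $s_B$ and a rank $\rho_B$, and so that, for all blocks
$B$ and $C$, every member of $C$ contains the same number $A(B,C)$ of
members of $B$.  The numbers $s_B$, $\rho_B$, and $A(B,C)$ form a
\emph{condensed configuration} of $M$.  The next result is contained in
the main theorem of \cite{Eb26}.  Since equations (\ref{eq:total}) and
(\ref{eq:rec}) can be summed over a block, it too needs no expansion
into nested matroids.

\begin{thm}[Eberhardt]
  A condensed configuration of $M$ determines its catenary data, and
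  hence $\mcG(M)$.
\end{thm}

\begin{proof}
  For cyclic flats $W\subseteq Y$ and $k\geq 0$, let $N(W,Y,k)$ be
  $(M|Y)/W$ with $k$ coloops added.  For blocks $B$ and $C$ with
  $A(B,C)>0$, and for $Y\in C$, set
  \[
  K(B,Y,k;a)=\sum_{W\in B,\;W\subseteq Y}\nu(N(W,Y,k);a).
  \]
  The matroids in this sum all have size $m=s_C-s_B+k$ and rank
  $q=\rho_C-\rho_B+k$.  We show by induction on $m$ that $K(B,Y,k;a)$
  can be computed from $B$, $C$, $k$, $a$, and the condensed
  configuration.  The theorem is the case $B=\{\emptyset\}$, $Y=E$,
  $k=0$.

  If $q=0$, then each of the $A(B,C)$ matroids has one flag, with
  composition $(m)$.  Let $q>0$.  The nonempty cyclic flats of
  $N(W,Y,k)$ are the sets $Z-W$, where $Z$ is a cyclic flat of $M$ with
  $W\subsetneq Z\subseteq Y$.  So if $a$ is an $(m,q)$-composition other
  than $u=(0,1,\ldots,1,m-q+1)$, then summing equation (\ref{eq:rec})
  over $W$ gives
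  \[
  K(B,Y,k;a)=\sum_D\;\sum_{Z\in D,\;Z\subseteq Y}
  \iota(N(Z,Y,k))\,K(B,Z,j_D;a_0,\ldots,a_{q-1}).
  \]
  Here $j_D=\rho_C+k-1-\rho_D$, and $D$ ranges over the blocks other
  than $B$ with $A(B,D)>0$, $A(D,C)>0$, and $j_D\geq 0$.  All matroids
  on the right have fewer than $m$ elements.  By induction, the last
  factor is known and is the same for all $Z\in D$.  By equation
  (\ref{eq:iota}), the sum of $\iota(N(Z,Y,k))$ over these $Z$ is a
  value of $K(D,Y,k;\,\cdot\,)$ divided by $j_D!$, so it is known as
  well.  The one remaining value, $K(B,Y,k;u)$, is determined by summing
  equation (\ref{eq:total}) over $W$, which gives
  \[
  \sum_a K(B,Y,k;a)\,p(a)=A(B,C)\,m!.\qedhere
  \]
\end{proof}

\end{document}
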